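# Orthogonality and Closest Points for Arbitrary Geodesics in the Symmetrized Bidisc

Claude

*Autonomous unpublished manuscript*

**Abstract.** Equip the symmetrized bidisc
$$G=\{(z+w,zw):|z|<1,\ |w|<1\}$$
with its Carathéodory distance. Agler, Lykova and Young proved that a complex geodesic $D$ has the closest point property with respect to a *flat* geodesic $F$ exactly when $D$ is orthogonal to $F$, and that such geodesics foliate $G$. We determine what happens when $F$ is an arbitrary complex geodesic. With orthogonality taken in the sense of Birkhoff and James, the equivalence holds for every $F$, and we list all orthogonal pairs. The orthogonal geodesics foliate $G$, and closest points in $F$ are unique, if and only if $F$ is flat or is the royal variety. For every other $F$, uniqueness fails in every neighbourhood of $F$. Finally, the common point of two geodesics is a closest point in each to every point of the other if and only if one is flat and the other crosses it in the sharp direction.

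**Contents.** 1. Introduction · 2. The hyperbolic metric on $G$ · 3. Complex geodesics and directions in $G$ · 4. Orthogonality in $G$ · 5. The closest point property in $G$ · 6. Foliation by orthogonal geodesics · 7. Closest points along an entire geodesic

## 1. Introduction

A *geodesic* in $G$ will mean the range of a holomorphic map from the unit disc $\mathbb D$ to $G$ that has a holomorphic left inverse. The Carathéodory and Kobayashi distances on $G$ agree [1]. We write $d_G$ for this distance and $\|\cdot\|_\lambda$ for the associated norm on $T_\lambda G$. If $F$ is a geodesic and $\mu\in G$, then $\lambda_0\in F$ is a *closest point* in $F$ to $\mu$ if
$$d_G(\lambda_0,\mu)=\inf_{\lambda\in F}d_G(\lambda,\mu).$$

Two kinds of geodesic are special: the *royal variety* $\mathcal R=\{(2z,z^2):z\in\mathbb D\}$, and the *flat* geodesics
$$F^\beta=\{(\beta+\bar\beta z,z):z\in\mathbb D\},\qquad\beta\in\mathbb D.$$
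Each point $\lambda$ also carries a *sharp* direction, the unique complex line tangent at $\lambda$ to its orbit under $\operatorname{Aut}G$.

Agler, Lykova and Young [5, Sections 5 and 7] proved the following for a flat geodesic $F$ and a geodesic $D$ that meets it at $\lambda_0$. The point $\lambda_0$ is a closest point in $F$ to some point of $D\setminus\{\lambda_0\}$, or equivalently to every such point, if and only if $D$ has the sharp direction at $\lambda_0$. These geodesics $D$ foliate $G$, in the sense that each point of $G$ lies on exactly one of them, and closest points in $F$ are unique.

The flat geodesics form a single orbit of $\operatorname{Aut}G$, whereas the geodesics of $G$ form a continuum of orbits. Our aim is to remove the assumption that $F$ is flat. For this we use the orthogonality of Birkhoff and James [6, 8]. If geodesics $D$ and $F$ meet at $\lambda_0$, we say that $D$ is *orthogonal* to $F$ if
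$$\|v+v'\|_{\lambda_0}\ge\|v\|_{\lambda_0}\qquad\text{for all }v\in T_{\lambda_0}D,\ v'\in T_{\lambda_0}F.$$
For flat $F$ this agrees with the notion in [5]. Proposition 4.3 lists all orthogonal pairs in terms of an ellipse. It also identifies the *strictly* orthogonal pairs (Definition 4.1), which are those that remain when the boundary cases of the list are removed.

**Theorem 1.1.** *Let $D$ and $F$ be any two distinct geodesics in $G$ that meet at $\lambda_0$.*

1. *$\lambda_0$ is a closest point in $F$ to some $\mu\in D\setminus\{\lambda_0\}$ if and only if $D$ is orthogonal to $F$.*
2. *$\lambda_0$ is a closest point in $F$ to every $\mu\in D$ sufficiently near $\lambda_0$ if and only if $D$ is strictly orthogonal to $F$.*

The proof is in Section 5. Sufficiency in (1) is not just a first order matter. If $D$ is orthogonal to $F$ but not strictly so, then $\lambda_0$ is the closest point for all nearby $\mu$ on one ray in $D$, and for no $\mu$ on another.

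In Section 6 we find exactly which geodesics satisfy the other conclusions of [5].

**Theorem 1.2.** *For a geodesic $F$ in $G$ the following are equivalent.*

- (i) *$F$ is flat or $F=\mathcal R$.*
- (ii) *Every point of $G$ has exactly one closest point in $F$.*
- (iii) *Every point of some neighbourhood of $F$ has exactly one closest point in $F$.*
- (iv) *The geodesics orthogonal to $F$ foliate $G$.*
- (v) *Whenever $D$ is orthogonal to $F$, their common point is a closest point in $F$ to every point of $D$.*

Section 7 treats individual pairs. It shows that the orthogonality of [5] is characterized by a metric property that mentions neither flatness nor the sharp direction.

**Theorem 1.3.** *Let $D$ and $F$ be distinct geodesics that meet at $\lambda_0$.*

1. *If $\lambda_0$ is a closest point in $F$ to every point of $D$, then $D$ or $F$ is flat.*
2. *$\lambda_0$ is a closest point in each of $D,F$ to every point of the other if and only if one of them is flat and the other has the sharp direction at $\lambda_0$.*

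We also give a criterion for the hypothesis of (1) when $D$ is flat, and an example of a point with three closest points in a geodesic.

Everything rests on the distance formula of Agler and Young [1]. The geodesics of $G$ were described in [2, 9] and classified in [4]; Section 3 only gives them a parametrization suited to our problem. The norm at a point $(0,p)$ was computed by Trybuła [10]. Its expression as a distance to the farthest point of an ellipse, and the calculation in Lemma 3.3, appear in Edigarian's work on isometries [7]. The case of flat $F$ in the theorems above is due to [5], and our argument gives another proof of it.

## 2. The hyperbolic metric on $G$

Let $\mathbb T$ be the unit circle, let $d(z,w)=\tanh^{-1}\left|\frac{z-w}{1-\bar wz}\right|$ on $\mathbb D$, and put
$$\Phi_\omega(s,p)=\frac{2\omega p-s}{2-\omega s},\qquad\omega\in\mathbb T.$$
We use the following known facts.

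**(G1)** A point $(s,p)$ is in $G$ if and only if $|s-\bar sp|<1-|p|^2$. Each point of $G$ lies on exactly one flat geodesic $F^\beta$, with $\beta=(s-\bar sp)/(1-|p|^2)$. See [4, Appendix A].

**(G2)** Each $\Phi_\omega$ maps $G$ into $\mathbb D$, and by [1, Theorem 1.1 and Corollary 4.3],
$$d_G(\lambda,\mu)=\max_{\omega\in\mathbb T}d(\Phi_\omega(\lambda),\Phi_\omega(\mu)),\qquad\|v\|_\lambda=\max_{\omega\in\mathbb T}\frac{|\Phi_\omega'(\lambda)v|}{1-|\Phi_\omega(\lambda)|^2}.$$

**(G3)** Exactly one geodesic passes through two given distinct points, or through a given point in a given direction [2, Theorem 0.3], [4, Theorem 4.6].

**(G4)** The automorphisms of $G$ are the maps $\gamma_b(z+w,zw)=(b(z)+b(w),b(z)b(w))$ with $b\in\operatorname{Aut}\mathbb D$. They preserve $\mathcal R$, the class of flat geodesics and the sharp direction. Any point can be moved to a point $(0,-\kappa)$ with $0\le\kappa<1$, where the sharp direction is $(1,0)\mathbb C$. See [5, Sections 3–5].

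**(G5)** Automorphisms of $G$ permute the functions $\Phi_\omega$, up to composition with automorphisms of $\mathbb D$ (see [3]). Indeed, $-\Phi_\omega(z+w,zw)$ is the harmonic conjugate of $\bar\omega$ with respect to $z$ and $w$, and harmonic conjugacy is Möbius invariant.

If $h:\mathbb D\to G$ is an isometric parametrization of a geodesic $F$, then
$$d_G(h(z),\mu)\ge d(0,z)-d_G(h(0),\mu).\tag{2.1}$$
Hence closest points in $F$ exist. Moreover, if $\mu_k\to\mu$, then any sequence of closest points to the $\mu_k$ has a subsequence converging to a closest point to $\mu$.

## 3. Complex geodesics and directions in $G$

### 3.1. The ellipse at a point

By (G4) we may, and from now on do, take $\lambda_0=(0,-\kappa)$ with $0\le\kappa<1$. Let
$$\mathcal E=\{\bar\omega+\kappa\omega:\omega\in\mathbb T\}.$$
This is the ellipse with semi-axes $1+\kappa$ along $\mathbb R$ and $1-\kappa$ along $i\mathbb R$. Let $K$ be its convex hull. The formulae
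$$X=\frac{s}{2(1+\kappa p)},\qquad Y=\frac{p+\kappa}{1+\kappa p}$$
define a biholomorphism of $\mathbb C\times\mathbb D$ onto itself. We write $[X,Y]$ for the point with these coordinates, so that $\lambda_0=[0,0]$. For $e\in K$ put
$$f_e(s,p)=\frac{2(p+\kappa)-es}{2(1+\kappa p)-\bar es}=\frac{Y-eX}{1-\bar eX}.$$

**Lemma 3.1.** *A point $[X,Y]$ lies in $G$ if and only if $|Y-eX|<|1-\bar eX|$ for all $e\in K$. Every $f_e$, $e\in K$, is isometric on every flat geodesic. Furthermore,*
$$d_G(\lambda,\mu)=\max_{e\in\mathcal E}d(f_e(\lambda),f_e(\mu))=\max_{e\in K}d(f_e(\lambda),f_e(\mu)),\qquad\|v\|_{\lambda_0}=\max_{e\in\mathcal E}|f_e'(\lambda_0)v|.$$

*Proof.* The quantity $|2(1+\kappa p)-\bar es|^2-|2(p+\kappa)-es|^2$ is a real affine function of $e$. At $e=\bar\omega+\kappa\omega$ it equals
$$4(1-\kappa^2)\big(1-|p|^2-\operatorname{Re}\,\omega(s-\bar sp)\big).$$
So the first assertion follows from (G1). In particular each $f_e$ maps $G$ into $\mathbb D$, and therefore does not increase distances.

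On $F^\beta$ we have $f_e=(\alpha p+\alpha')/(\bar\alpha+\overline{\alpha'}p)$, where $\alpha=2-e\bar\beta$ and $\alpha'=2\kappa-e\beta$. Taking $p=0$ shows that $|\alpha'|<|\alpha|$, so this is an automorphism of $\mathbb D$.

Finally, for $e=\bar\omega+\kappa\omega$,
$$f_e=\frac{\bar\omega\Phi_\omega+\kappa}{1+\kappa\bar\omega\Phi_\omega}.$$
The formulae for $d_G$ and the norm now follow from (G2). ∎

### 3.2. The geodesics through a point

The *slope* of a direction $(v_1,v_2)\mathbb C$ at $\lambda_0$ is $2v_2/v_1\in\mathbb C\cup\{\infty\}$, which is $dY/dX$. The sharp direction has slope $0$ and the flat direction has slope $\infty$. For $\zeta\in\mathbb C$ define
$$R(\zeta)=\max_{e\in K}|\zeta-e|,\qquad a_\zeta(e)=\frac{\zeta-e}{R(\zeta)}.$$
Testing with $e=\pm(1+\kappa)$ gives
$$R(\zeta)^2\ge|\zeta|^2+(1+\kappa)^2=|\zeta|^2+R(0)^2.\tag{3.1}$$
With $R=R(\zeta)$, let
$$h_\zeta(z)=\left[\frac{z}{R+\bar\zeta z},\ \frac{z(\zeta+Rz)}{R+\bar\zeta z}\right],\qquad z\in\mathbb D.$$
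Let also $h_\infty(z)=[0,z]$ and $a_\infty\equiv1$. For $|a|\le1$ write
$$B_a(z)=\frac{z+a}{1+\bar az}=a+\frac{z(1-|a|^2)}{1+\bar az},\qquad g_a(z)=zB_a(z).\tag{3.2}$$
Thus $g_a$ is a Blaschke product of degree two if $|a|<1$, and $g_a(z)=az$ if $|a|=1$.

**Proposition 3.2.** *For $\zeta\in\mathbb C\cup\{\infty\}$, the map $h_\zeta$ is an isometric parametrization of the geodesic $D_\zeta$ through $\lambda_0$ with slope $\zeta$, and*
$$f_e\circ h_\zeta=g_{a_\zeta(e)}\qquad\text{for all }e\in K.\tag{3.3}$$

*Proof.* The case $\zeta=\infty$ is clear. Otherwise, at $h_\zeta(z)$,
$$Y-eX=\frac{z(\zeta-e+Rz)}{R+\bar\zeta z},\qquad1-\bar eX=\frac{R+(\bar\zeta-\bar e)z}{R+\bar\zeta z}.$$
This gives (3.3), and Lemma 3.1 shows that $h_\zeta(\mathbb D)\subset G$. If $e$ is a farthest point of $K$ from $\zeta$, then $\overline{a_\zeta(e)}f_e$ is a left inverse of $h_\zeta$. The slope of $h_\zeta'(0)$ is $\zeta$, and (G3) applies. ∎

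### 3.3. Farthest points

Let $M(\xi)=\{e\in\mathcal E:|a_\xi(e)|=1\}$. By (3.3), these are the $e\in\mathcal E$ for which $f_e$ is isometric on $D_\xi$.

**Lemma 3.3.** *If $\xi=\infty$, or if $\kappa=\xi=0$ (that is, $D_\xi$ is flat or royal), then $M(\xi)=\mathcal E$. If $\xi\in i\mathbb R$ and $|\xi|<4\kappa/(1-\kappa)$, then $M(\xi)$ has two points. In all other cases it has one.*

*Proof.* Let $\xi=\xi_1+i\xi_2$ be finite. The points of $\mathcal E$ with imaginary part $y$ are $\pm x(y)+iy$, where $x(y)\ge0$ is strictly concave on $[\kappa-1,1-\kappa]$. The larger of their squared distances from $\xi$ is
$$|\xi|^2+(1+\kappa)^2-\frac{4\kappa}{(1-\kappa)^2}y^2-2\xi_2y+2|\xi_1|x(y).$$
Unless $\kappa=\xi=0$, this function is strictly concave or nonconstant affine, so it has a unique maximizer $y$. That maximizer gives two farthest points exactly when $\xi_1=0$ and $|y|<1-\kappa$. This happens exactly when $\xi_1=0$ and $|\xi_2|<4\kappa/(1-\kappa)$. ∎

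The geodesics for which $M(\xi)$ has two points are the *purely balanced* geodesics of [4, 5].

## 4. Orthogonality in $G$

**Definition 4.1.** Let $D$ be orthogonal to $F$ at $\lambda_0$. We call $D$ *strictly orthogonal* to $F$ if there is no $\omega\in\mathbb T$ such that $\Phi_\omega$ is isometric on $D$ and $\Phi_\omega'(\lambda_0)$ vanishes on $T_{\lambda_0}F$.

By (G5) this notion is invariant under $\operatorname{Aut}G$. Since $g_a'(0)=a$, the extra condition for $D=D_\xi$ and $F=D_\zeta$ says that $\zeta\notin M(\xi)$.

**Lemma 4.2.** *$D_\xi$ is orthogonal to $D_\zeta$ if and only if*
$$0\in\operatorname{conv}\{\overline{a_\xi(e)}\,a_\zeta(e):e\in M(\xi)\}.\tag{4.1}$$

*Proof.* This is Kolmogorov's classical criterion for best uniform approximation. Write $c=a_\xi(e)$ and $a=a_\zeta(e)$. Then
$$\|h_\xi'(0)+th_\zeta'(0)\|_{\lambda_0}=\max_{\mathcal E}|c+ta|,\qquad t\in\mathbb C.$$
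If (4.1) holds, then for each $t$ some $e\in M(\xi)$ has $\operatorname{Re}(t\bar ca)\ge0$, so the maximum is at least $1$.

If (4.1) fails, there is $\eta\in\mathbb T$ such that $\operatorname{Re}(\eta\bar ca)$ has a negative upper bound on a neighbourhood of $M(\xi)$ in $\mathcal E$. Off that neighbourhood $|c|$ is bounded away from $1$. So the maximum is less than $1$ when $t$ is a small positive multiple of $\eta$. ∎

**Proposition 4.3.** *$D_\xi$ is orthogonal to $D_\zeta$ exactly in the following cases.*

- (a) *$D_\xi$ is flat and $\zeta\in K$.*
- (b) *$D_\xi=\mathcal R$ and $1\le|\zeta|\le\infty$.*
- (c) *$M(\xi)=\{e_1,e_2\}$, and $\zeta$ lies on the closed arc from $e_1$ to $e_2$, not containing $\xi$, of the circle in the Riemann sphere through $\xi,e_1,e_2$.*
- (d) *$M(\xi)=\{\zeta\}$.*

*The orthogonality is strict exactly when $\zeta\in\operatorname{int}K$ in (a), $|\zeta|>1$ in (b), or $\zeta\ne e_1,e_2$ in (c).*

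*Proof.* Apply (4.1) to the cases of Lemma 3.3.

For flat $D_\xi$ and finite $\zeta$, the convex hull is $(\zeta-K)/R(\zeta)$; for $\zeta=\infty$ it is $\{1\}$.

For $D_\xi=\mathcal R$, the numbers in (4.1) are $(1-\bar e\zeta)/R(\zeta)$ with $e\in\mathbb T$, or $-\bar e$ if $\zeta=\infty$.

If $M(\xi)=\{e_1,e_2\}$, then (4.1) says that
$$\frac{(\zeta-e_1)(\xi-e_2)}{(\zeta-e_2)(\xi-e_1)}\in(-\infty,0]\cup\{\infty\}.$$
This Möbius function of $\zeta$ sends $e_1,e_2,\xi$ to $0,\infty,1$, which gives (c).

Case (d) is immediate, and strictness means $\zeta\notin M(\xi)$. ∎

**Corollary 4.4.** *A geodesic is orthogonal to a flat geodesic if and only if it meets it in the sharp direction. A geodesic is orthogonal to $\mathcal R$ if and only if it is flat.*

*Proof.* In the coordinates $X,Y$, the vector $(1,\xi)+t(0,1)$ has norm $R(\xi+t)$. By (3.1), $R$ attains its minimum only at $0$. This proves the first assertion. For the second, take $\kappa=\zeta=0$ in Proposition 4.3, and recall that every flat geodesic meets $\mathcal R$ [5, Section 5.1]. ∎

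## 5. The closest point property in $G$

### 5.1. Comparing distances

Fix distinct geodesics $D=D_\xi$ and $F=D_\zeta$. Let $\mu=h_\xi(w)$, where $0<r=|w|<1$, so that $d_G(\lambda_0,\mu)=d(0,r)$. For $e\in K$ and $z\in\mathbb D$ put
$$a=a_\zeta(e),\qquad c=a_\xi(e),\qquad U=g_a(z),\qquad W=g_c(w),$$
and
$$\begin{aligned}H&=|U-W|^2-r^2|1-\overline WU|^2\\&=-(r^2-|W|^2)-2(1-r^2)\operatorname{Re}(\overline WU)+(1-r^2|W|^2)|U|^2.\end{aligned}\tag{5.1}$$
The sign of $H$ is the sign of $d(U,W)-d(0,r)$. Lemma 3.1 and (3.3) therefore give the following test.

- $h_\zeta(z)$ is strictly closer to $\mu$ than $\lambda_0$ is if and only if $H<0$ for all $e\in\mathcal E$, or equivalently for all $e\in K$.
- $h_\zeta(z)$ is strictly farther if $H>0$ for some $e\in K$.

By (2.1), $h_\zeta(z)$ is strictly farther whenever $|z|>2r$. We also record that
$$r^2-|W|^2=\frac{r^2(1-r^2)(1-|c|^2)}{|1+\bar cw|^2},\tag{5.2}$$
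and that
$$H=(1-r^2)\big((1+r^2)|U|^2-2\operatorname{Re}(\overline{cw}\,U)\big)\qquad\text{when }|c|=1.\tag{5.3}$$
Below, $C$ and $\delta$ denote positive constants that may change from line to line.

**Lemma 5.1.** *If $\lambda_0$ is a closest point in $F$ to $\mu$, then $D$ is orthogonal to $F$.*

*Proof.* Suppose that (4.1) fails. Choose $\eta\in\mathbb T$ with $\operatorname{Re}(\overline{cw}\,a\eta)>0$ on $M(\xi)$, and take $z=t\eta$ with $t>0$. Uniformly for $e\in\mathcal E$,
$$H=-(r^2-|W|^2)-2t(1-r^2)\operatorname{Re}(\overline Wa\eta)+O(t^2).$$
Since $W=cw$ on $M(\xi)$, we have $\operatorname{Re}(\overline Wa\eta)\ge\delta$ on a neighbourhood of $M(\xi)$ in $\mathcal E$. By (5.2), $r^2-|W|^2$ is nonnegative everywhere and is at least $\delta$ off that neighbourhood. So $H<0$ on $\mathcal E$ for small $t$, a contradiction. ∎

### 5.2. Strictly orthogonal pairs

**Lemma 5.2.** *If $D$ is strictly orthogonal to $F$, then $\lambda_0$ is the unique closest point in $F$ to every $\mu\in D$ sufficiently near $\lambda_0$. If $F$ is flat or royal and $D$ is orthogonal to $F$, the same holds for every $\mu\in D$.*

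*Proof.* Let $z\ne0$. By (4.1) there is $e\in M(\xi)$ with
$$\operatorname{Re}(\overline{cw}\,az)\le0.\tag{5.4}$$
If $F$ is flat or royal, then $|a|=1$ and $U=az$, so $H>0$ by (5.3). This proves the second assertion.

For the first, strictness gives $|a|\ge\delta$ on $M(\xi)$. We may assume that $|z|\le2r<\delta$, so that $U\ne0$. By (3.2),
$$\frac{cw}{U}=\frac{cw}{az}-\frac{cw(1-|a|^2)}{a(z+a)}.$$
The first term on the right has nonpositive real part, by (5.4). The second has modulus at most $r/(\delta(\delta-2r))$, which is less than $\frac12$ for small $r$. Then $2\operatorname{Re}(\overline{cw}\,U)<|U|^2$, and $H>0$ by (5.3). ∎

### 5.3. Orthogonal pairs that are not strictly orthogonal

In this subsection $\zeta\in M(\xi)$. At $e=\zeta$ we have $a=0$, and $c$ takes a value $c_0\in\mathbb T$.

**Lemma 5.3.** *There is $\nu\in\mathbb T$ such that $\lambda_0$ is the unique closest point in $F$ to $h_\xi(r\nu)$ for all sufficiently small $r>0$.*

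*Proof.* Parametrize $\mathcal E$ by arc length $\phi$, with $\phi=0$ at $\zeta$. Then, for some $\theta\in\mathbb T$ and with $\tau=1/R(\zeta)$,
$$a=\tau\theta\phi+O(\phi^2),\qquad c=c_0+O(\phi),\qquad1-|c|^2=O(\phi^2).$$
The last estimate holds because $1-|c|^2$ is smooth and attains its minimum $0$ at $\phi=0$.

Take $\nu=\bar c_0\theta^2$ and $w=r\nu$ with $r\le\frac14$. Let $0<|z|\le2r$, and write $z=\theta u$ and $x=\operatorname{Re}u$. We must find $e$ for which $H>0$.

At $e=\zeta$ we have $U=z^2$ and $\overline{cw}\,U=ru^2$. So if $\operatorname{Re}u^2\le0$, then (5.3) gives $H>0$.

Otherwise $x^2>|z|^2/2$. Choose the point $e$ with
$$\phi=-\varepsilon x/r,$$
where $\varepsilon\in(0,1)$ is fixed below. By (3.2),
$$W=r\theta^2(1+O(\phi)),\qquad U=\theta^2u\big(\tau\phi+O(\phi^2+|z|)\big),$$
with constants independent of $r,z,\varepsilon$. Since $r^2\phi^2\le\varepsilon^2|z|^2$ and $r|z|\phi^2\le2\varepsilon^2|z|^2$, it follows from these estimates and (5.2) that
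$$\operatorname{Re}(\overline WU)=-\varepsilon\tau x^2+O\big((\varepsilon^2+r)|z|^2\big),\qquad r^2-|W|^2=O(\varepsilon^2|z|^2).$$
The last term of (5.1) is nonnegative, so
$$H\ge\big(\tfrac12\varepsilon\tau-C\varepsilon^2-Cr\big)|z|^2.$$
Fix $\varepsilon$ with $C\varepsilon<\tau/4$. Then $H>0$ whenever $Cr<\varepsilon\tau/4$. ∎

**Lemma 5.4.** *There is $\nu\in\mathbb T$ such that, for every $r\in(0,1)$, $\lambda_0$ is not a closest point in $F$ to $h_\xi(r\nu)$.*

*Proof.* We first arrange that, for all $e\in\mathcal E$,
$$\operatorname{Re}(\bar ca)\ge\delta|a|^2-C(1-|c|^2),\qquad|c-c_0|\le C|a|.\tag{5.5}$$
If $\xi$ is finite, then $c-ka=c_0$, where $k=R(\zeta)/R(\xi)$. Taking squared moduli gives
$$2k\operatorname{Re}(\bar ca)=k^2|a|^2-(1-|c|^2),$$
and (5.5) follows.

If $\xi=\infty$, let $n$ be the outward unit normal to $\mathcal E$ at $\zeta$, and reparametrize $D$ by $w\mapsto h_\infty(nw)$. This makes $c\equiv c_0=n$ and leaves (5.1)–(5.3) valid. Since $\mathcal E$ has positive curvature, $\operatorname{Re}(\bar n(\zeta-e))\ge\delta|\zeta-e|^2$, and again (5.5) follows.

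Now fix $r$, and take $w=rc_0$ and $z=tc_0$ with $t>0$ small. Constants may depend on $r$, but not on $t$ or $e$. By (3.2),
$$B_c(w)=c+O(1-|c|^2),\qquad B_a(z)=a+tc_0+O(t|a|).$$
Since $\overline WU=rt\,\overline{B_c(w)}B_a(z)$, the inequalities (5.5) give, for small $t$,
$$\frac{\operatorname{Re}(\overline WU)}{rt}\ge\delta|a|^2+t-Ct|a|-C(1-|c|^2)\ge\frac\delta2|a|^2+\frac t2-C(1-|c|^2).$$
Also $|U|^2\le Ct^2(|a|^2+t^2)$, and $r^2-|W|^2\ge\delta(1-|c|^2)$ by (5.2). Substitution in (5.1) yields
$$H\le-(\delta-Ct)(1-|c|^2)-\delta t(|a|^2+t)+Ct^2(|a|^2+t^2).$$
For small $t$ this is negative for all $e\in\mathcal E$. ∎

*Proof of Theorem 1.1.* Necessity in (1) is Lemma 5.1, and sufficiency follows from Lemmas 5.2 and 5.3. Sufficiency in (2) is Lemma 5.2, and necessity follows from Lemmas 5.1 and 5.4. ∎

## 6. Foliation by orthogonal geodesics

**Lemma 6.1.** *If $F$ is neither flat nor royal, then an automorphism of $G$ carries $F$ to a geodesic $D_\zeta$ with $\zeta\in\mathcal E$, for some $\kappa$.*

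*Proof.* By Lemma 3.3 and (3.3), some $\Phi_\omega$ restricts to a Blaschke product of degree two on $F$. It therefore has a critical point on $F$. Move that point to $(0,-\kappa)$, and let $D_\zeta$ be the image of $F$. By (G5), $a_\zeta(e)=(f_e\circ h_\zeta)'(0)=0$ for some $e\in\mathcal E$. Thus $\zeta=e$. ∎

**Proposition 6.2.** *If $\zeta\in\mathcal E$, then every neighbourhood of $\lambda_0$ contains a point with more than one closest point in $D_\zeta$.*

*Proof.* Suppose instead that every $\mu$ with $d_G(\mu,\lambda_0)<2\varepsilon$ has a unique closest point $P(\mu)$. By the remark after (2.1), $P$ is continuous.

The set $A=a_\zeta(K)$ is a filled ellipse with $0$ on its boundary. Choose $z_k\to0$ such that
$$-\frac{2z_k}{1+|z_k|^2}\in\operatorname{int}A.$$
Let $\lambda_k=h_\zeta(z_k)$, and let $L_k$ be the flat geodesic through $\lambda_k$. We have
$$g_a(z)-g_a(z_k)=\frac{(z-z_k)(z+z_k+a+\bar azz_k)}{(1+\bar az)(1+\bar az_k)}.$$
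The real linear equation $a+\bar azz_k=-(z+z_k)$ has a unique solution $a$. It depends continuously on $z$, and equals $-2z_k/(1+|z_k|^2)$ when $z=z_k$. So $\lambda_k$ has a neighbourhood $V_k$ in $D_\zeta$ such that each $\lambda\in V_k$ satisfies $f_e(\lambda)=f_e(\lambda_k)$ for some $e\in K$. Since $f_e$ is isometric on $L_k$,
$$d_G(\lambda,\mu)\ge d(f_e(\lambda_k),f_e(\mu))=d_G(\lambda_k,\mu)\qquad\text{for }\lambda\in V_k,\ \mu\in L_k.\tag{6.1}$$

For large $k$, the map $P$ is defined on the disc
$$\Delta_k=\{\mu\in L_k:d_G(\mu,\lambda_k)<\varepsilon\}.$$
By (6.1) and uniqueness, if $\mu\in\Delta_k$ and $P(\mu)\in V_k$, then $P(\mu)=\lambda_k$. Hence $\{\mu\in\Delta_k:P(\mu)=\lambda_k\}$ is both open and closed in $\Delta_k$. It contains $\lambda_k$, so it is all of $\Delta_k$.

By (G1), $L_k=F^{\beta_k}$ with $\beta_k\to0$. Letting $k\to\infty$, we obtain $P(\mu)=\lambda_0$ for every $\mu\in F^0=D_\infty$ with $d_G(\mu,\lambda_0)<\varepsilon$. Since $\zeta\in\mathcal E=M(\infty)$, this contradicts Lemma 5.4. ∎

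*Proof of Theorem 1.2.* Assume (i). Lemma 5.2 gives (v), and shows in addition that the closest point in (v) is unique. By Corollary 4.4 and (G3), each point of $F$ lies on exactly one geodesic orthogonal to $F$. If $\mu\notin F$, the geodesic joining $\mu$ to a closest point is orthogonal to $F$, by Lemma 5.1. Every orthogonal geodesic through $\mu$ meets $F$ at the unique closest point to $\mu$, so there is only one. This proves (iv).

Assume (iv). Two closest points to a point $\mu$ would give two geodesics through $\mu$ orthogonal to $F$. They would be distinct, since by (G3) a geodesic other than $F$ meets $F$ at most once. So (iv) implies (ii), and (ii) trivially implies (iii).

Finally, suppose that (i) fails. By Lemma 6.1 we may take $F=D_\zeta$ with $\zeta\in\mathcal E$. Then (iii) fails by Proposition 6.2. Also $D_\infty$ is orthogonal to $F$ but not strictly, so (v) fails by Lemma 5.4. ∎

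In particular, the closest point in $\mathcal R$ to $\mu$ is the point where the flat geodesic through $\mu$ meets $\mathcal R$.

## 7. Closest points along an entire geodesic

### 7.1. Pairs of geodesics that are not flat

**Lemma 7.1.** *If $\xi,\zeta\in\mathbb C$, then there are points of $D_\xi$ arbitrarily far from $\lambda_0$ whose distances from $D_\zeta$ remain bounded.*

*Proof.* Put $R=R(\zeta)$ and $R'=R(\xi)$. The circles $|x-\zeta|=R$ and $|x-\xi|=R'$ both enclose $K$ and both touch it. Neither can lie strictly inside the other, so they have a common point
$$x_0=\zeta+R\eta=\xi+R'\eta',\qquad\eta,\eta'\in\mathbb T.$$
For small $\varepsilon>0$ let $z=(1-\varepsilon/R)\eta$ and $w=(1-\varepsilon/R')\eta'$. It suffices to bound $d_G(h_\zeta(z),h_\xi(w))$ as $\varepsilon\to0$. Set
$$\begin{aligned}v&=\zeta+Rz=x_0-\varepsilon\eta,&v^*&=\zeta+R/\bar z=x_0+\varepsilon\eta+O(\varepsilon^2),\\u&=\xi+R'w=x_0-\varepsilon\eta',&u^*&=\xi+R'/\bar w=x_0+\varepsilon\eta'+O(\varepsilon^2).\end{aligned}$$
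For $e\in\mathcal E$, the values of $f_e$ at the two points are $U=(v-e)/\overline{(v^*-e)}$ and $W=(u-e)/\overline{(u^*-e)}$. Therefore
$$\sinh^2d(U,W)=\frac{\big|(v-e)\overline{(u^*-e)}-(u-e)\overline{(v^*-e)}\big|^2}{(|v^*-e|^2-|v-e|^2)(|u^*-e|^2-|u-e|^2)}.\tag{7.1}$$
With $t=|z|$ and $a=a_\zeta(e)$,
$$\begin{aligned}|v^*-e|^2-|v-e|^2&=R^2(t^{-1}-t)\big(t^{-1}+t+2\operatorname{Re}\bar\eta a\big)\\&\ge R^2(1-t)\big((1-t)^2+|\eta+a|^2\big)=\frac\varepsilon R\big(\varepsilon^2+|x_0-e|^2\big).\end{aligned}$$
The same estimate holds for $u$, with $R'$ in place of $R$. So the denominator of (7.1) is at least $\delta\varepsilon^2(\varepsilon^2+|x_0-e|^2)^2$.

If $x_0\notin\mathcal E$, then $|x_0-e|$ is bounded below and the numerator is $O(\varepsilon^2)$.

If $x_0\in\mathcal E$, then $\eta$ and $\eta'$ both equal the outward unit normal to $\mathcal E$ at $x_0$. Hence $u=v$ and $u^*-v^*=O(\varepsilon^2)$, and the numerator is at most $C\varepsilon^4(\varepsilon^2+|x_0-e|^2)$.

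In both cases (7.1) is bounded uniformly in $e$ and $\varepsilon$. Now apply Lemma 3.1. ∎

*Proof of Theorem 1.3.* Statement (1) follows from Lemma 7.1.

If the two-sided property in (2) holds, then one of the geodesics is flat by (1). The other has the sharp direction by Lemma 5.1 and Corollary 4.4.

Conversely, by Lemma 5.2, $\lambda_0$ is closest in $D_\infty$ to every point of $D_0$. For the opposite order, take $\xi=\infty$, $\zeta=0$ and $z\ne0$. The points $e=\pm(1+\kappa)$ give $U=\mp z$. For one of them $\operatorname{Re}(\bar wU)\le0$, and then $H>0$ by (5.3). ∎

### 7.2. Closest points to the points of a flat geodesic

One case of the one-sided property remains, that in which $D$ is flat. Let $K_0$ be the set of $\zeta\in\mathbb C$ such that $\lambda_0$ is a closest point in $D_\zeta$ to every point of $D_\infty$.

**Proposition 7.2.** *A slope $\zeta\in\mathbb C$ belongs to $K_0$ if and only if there are no $z\in\mathbb D$ and $\nu\in\mathbb T$ such that*
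$$\operatorname{Re}(\bar\nu g_a(z))>|g_a(z)|^2\qquad\text{for all }a\in a_\zeta(K).\tag{7.2}$$
*The set $K_0$ is a compact neighbourhood of $0$ contained in $\operatorname{int}K$.*

*Proof.* By (5.3), $h_\zeta(z)$ is strictly closer to $[0,r\nu]$ than $\lambda_0$ is if and only if
$$\frac{2r}{1+r^2}\operatorname{Re}(\bar\nu g_a(z))>|g_a(z)|^2\qquad\text{for all }a\in a_\zeta(K).$$
By compactness, this holds for some $r<1$ exactly when (7.2) holds. Condition (7.2) persists under small changes of $\zeta$, so $K_0$ is closed. It lies in $\operatorname{int}K$ by Theorem 1.1(2).

Suppose that (7.2) holds for triples $(\zeta_k,z_k,\nu_k)\to(0,z,\nu)$. For large $k$ the sets $a_{\zeta_k}(K)$ contain a fixed disc $\{|a|\le\delta\}$ with $\delta<1$. Since $g_{-z_k}(z_k)=0$, we have $|z_k|>\delta$, and so $z\ne0$.

If $|z|<1$, the points $e=\pm(1+\kappa)$ give $\mp\operatorname{Re}(\bar\nu z)\ge|z|^2$ in the limit, which is impossible.

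If $|z|=1$, then for $|a|\le\delta$ the number $g_a(z)=(z+a)/\overline{(z+a)}$ is unimodular and satisfies $\operatorname{Re}(\bar\nu g_a(z))\ge1$. It therefore equals $\nu$ for all such $a$, which is also impossible. Hence $K_0$ is a neighbourhood of $0$. ∎

**Proposition 7.3.** *Some point of $G$ has at least three closest points in some geodesic.*

*Proof.* Take $\zeta=2\kappa\in\operatorname{int}K$ and $\mu_r=[0,-r]$. As $\kappa\to1$, the set $a_\zeta(K)$ tends to the interval $[0,1]$.

Let $1/z=-2+3i$ and $r=\frac12$. By (5.3), $H$ has the sign of $\frac54|U|^2+\operatorname{Re}U$. This is negative for $a=0$ and $a=1$, where $\operatorname{Re}(1/U)$ equals $-5$ and $-2$ respectively. For real $a$, its product with $|1+az|^2$ is a quadratic in $a$ with leading coefficient $\frac94|z|^2>0$. So it is negative throughout $[0,1]$. We may therefore fix $\kappa$ so near $1$ that $\lambda_0$ is not closest in $D_\zeta$ to $\mu_{1/2}$.

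Let $\rho$ be the largest $r\le\frac12$ for which $\lambda_0$ is closest to $\mu_r$. Then $\rho<\frac12$, and $\rho>0$ by Lemma 5.2. For $\rho<r\le\frac12$, choose a closest point $h_\zeta(z_r)$ to $\mu_r$. It is strictly closer than $\lambda_0$. Hence $-z_r\notin a_\zeta(K)$, since $a=-z_r$ would give $U=0$ and $H=0$. Thus $z_r$ stays away from $0$. Letting $r$ decrease to $\rho$, we obtain a closest point $h_\zeta(z_*)$ to $\mu_\rho$ with $z_*\ne0$.

The number $z_*$ is not real, for otherwise $e=\zeta$ would give $U=z_*^2>0$ and $H>0$. By (G2), complex conjugation is an isometry of $G$. It fixes $\mu_\rho$ and sends $h_\zeta(z_*)$ to $h_\zeta(\bar z_*)$. So $\lambda_0$, $h_\zeta(z_*)$ and $h_\zeta(\bar z_*)$ are three closest points. ∎

We have not found a closed formula for the boundary of $K_0$, nor determined the largest possible number of closest points.

## References

1. J. Agler and N. J. Young, The hyperbolic geometry of the symmetrized bidisc, *J. Geom. Anal.* 14 (2004), 375–403.
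2. J. Agler and N. J. Young, The complex geodesics of the symmetrized bidisc, *Internat. J. Math.* 17 (2006), 375–391.
3. J. Agler and N. J. Young, The magic functions and automorphisms of a domain, *Complex Anal. Oper. Theory* 2 (2008), 383–404.
4. J. Agler, Z. Lykova and N. J. Young, Geodesics, retracts, and the norm-preserving extension property in the symmetrized bidisc, *Mem. Amer. Math. Soc.* 258 (2019), no. 1242.
5. J. Agler, Z. Lykova and N. J. Young, Intrinsic directions, orthogonality and distinguished geodesics in the symmetrized bidisc, arXiv:2012.03304.
6. G. Birkhoff, Orthogonality in linear metric spaces, *Duke Math. J.* 1 (1935), 169–172.
7. A. Edigarian, Isometries in the symmetrized bidisc, II, arXiv:2608.08461.
8. R. C. James, Orthogonality and linear functionals in normed linear spaces, *Trans. Amer. Math. Soc.* 61 (1947), 265–292.
9. P. Pflug and W. Zwonek, Description of all complex geodesics in the symmetrized bidisc, *Bull. London Math. Soc.* 37 (2005), 575–584.
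10. M. Trybuła, Invariant metrics on the symmetrized bidisc, *Complex Var. Elliptic Equ.* 60 (2015), 559–565.
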